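\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{Diam}

\begin{document}

\title[Weak Quasicircles and Lipschitz Dimension]{A Short Proof that Weak Quasicircles Have Lipschitz Dimension 1}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of Freeman's theorem that a Jordan circle or arc of bounded turning has Lipschitz dimension 1. To do so, we construct on every metric Jordan circle or arc a real function that preserves the diameters of connected sets up to a universal factor.
\end{abstract}

\maketitle

\section{Introduction}

Lipschitz dimension originates in the work of Cheeger and Kleiner \cite{CK13}, who showed that spaces of Lipschitz dimension at most 1 admit bi-Lipschitz embeddings into $L_1$. David studied the notion systematically in \cite{David21} and asked whether all quasiarcs have Lipschitz dimension 1. Freeman settled the question by means of the following theorem, which requires no doubling hypothesis (the terminology is recalled in Section~\ref{S:defs}). The purpose of this note is to give a simpler proof of it.

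\begin{theorem}[\cite{Freeman22}]\label{T:main}
If a Jordan circle or arc is bounded turning, then its Lipschitz dimension is $1$.
\end{theorem}

By a theorem of Meyer \cite{Meyer11}, the bounded turning circles and arcs are exactly the weakly quasisymmetric images of the unit circle and the unit interval, which are known as weak quasicircles and weak quasiarcs. In view of \cite{CK13}, one therefore obtains the next statement.

\begin{corollary}[\cite{Freeman22}]
Every weak quasicircle or weak quasiarc, and in particular every quasicircle or quasiarc, has Lipschitz dimension $1$ and is bi-Lipschitz homeomorphic to a subset of an $L_1$ space.
\end{corollary}

We deduce Theorem~\ref{T:main} from a result about arbitrary circles and arcs.

\begin{theorem}\label{T:diam}
For every Jordan circle or arc $\Gamma$, there is a continuous map $F:\Gamma\to\mathsf{R}$ such that each non-empty connected set $K\subset\Gamma$ satisfies
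\[\tfrac{1}{12}\diam(K)\leq\diam(F(K))\leq 4\diam(K).\]
\end{theorem}

If $\Gamma$ is $C$-bounded turning, then $F$ turns out to be Lipschitz light with constant $108C$. If $\Gamma$ is an arc, then our map sends its endpoints to $0$ and $\diam(\Gamma)$. Maps with these properties are an input to the work of Freeman and Gartland on quasiconformal trees and their unions and quotients, where they are obtained from the construction of \cite{Freeman22} (see \cite{FG1} and \cite[Lemma 5.7]{FG2}).

The proof in \cite{Freeman22}, which is the only earlier one known to us, begins by replacing $\Gamma$ with a bi-Lipschitz model from the catalogue of Herron and Meyer \cite{HM12}. It then approximates the model by a sequence of metric circles, composes folding maps between these circles, and follows components of preimages through the folds in a long case analysis. In the model, each arc has two children, but arcs of one generation may have very different diameters. We work on $\Gamma$ itself and make the opposite choice: all arcs of generation $n$ have diameter about $2^{-n}$, and the number of children is only required to be \emph{even}. An interval can be crossed, without ever leaving it, in any positive even number of steps of half its length. So we can map every arc of generation $n$ onto an interval of length exactly $2^{-n}$, and both inequalities in Theorem~\ref{T:diam} follow from this one property. The catalogue, the auxiliary metrics, and the case analysis are not needed.

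Several ingredients have precedents. The idea of obtaining the map by repeated folding is taken from \cite{Freeman22}, and iterated zigzags go back to Bolzano's nowhere differentiable function. Nested divisions of a curve into arcs of comparable diameter were used by Meyer \cite[Section 3]{Meyer11} to build parametrizations. David \cite[Lemma 4.5]{David23} observed that, on a bounded turning space, Lipschitz lightness is equivalent to preserving the diameters of continua up to a constant, and our passage from Theorem~\ref{T:diam} to Theorem~\ref{T:main} is one direction of his argument. What we add is the even division of Lemma~\ref{L:even} and its use in Lemma~\ref{L:map}. None of the cited results is assumed in the proofs of the two theorems.

Section~\ref{S:defs} fixes terminology, and Section~\ref{S:prelims} contains three observations about cutting curves. The map $F$ is built in Section~\ref{S:map}, and both theorems are proved in Section~\ref{S:light}.

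\section{Basic Definitions}\label{S:defs}

Throughout, $\mathsf{N}=\{0,1,2,\dots\}$, the real line is $\mathsf{R}$, and distances are denoted by $d$.

By a \textit{Jordan arc} or a \textit{Jordan circle} we mean a metric space $\Gamma$ homeomorphic to $[0,1]$ or to the unit circle, respectively. For distinct $x,y\in\Gamma$, let $\Gamma[x,y]$ be a subarc of least diameter with endpoints $x$ and $y$, and put $\Gamma[x,x]:=\{x\}$. For $C\geq1$, we call $\Gamma$ \textit{$C$-bounded turning} if $\diam(\Gamma[x,y])\leq C\,d(x,y)$ for all $x,y\in\Gamma$, and \textit{bounded turning} if this holds for some $C$.

A \textit{division} of $\Gamma$ is the collection of closed, non-degenerate subarcs obtained by cutting $\Gamma$ at finitely many points (at least two, if $\Gamma$ is a circle). These subarcs are its \textit{pieces}.

Let $r>0$. An \textit{$r$-sequence} is a finite sequence whose consecutive terms are at distance at most $r$. Two points of a set $U$ belong to the same \textit{$r$-component} of $U$ if they are joined by an $r$-sequence in $U$. As in \cite{David21}, a map $F:X\to Y$ is \textit{Lipschitz light} with constant $L\geq 1$ if
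\begin{itemize}
\item $d(F(x),F(y))\leq L\,d(x,y)$ for all $x,y\in X$, and
\item whenever $r>0$ and $E\subset Y$ has diameter at most $r$, each $r$-component of $F^{-1}(E)$ has diameter at most $Lr$.
\end{itemize}
The \textit{Lipschitz dimension} of $X$ is the least $n\in\mathsf{N}$ for which some map $X\to\mathsf{R}^n$ is Lipschitz light.

\section{Preliminary Results}\label{S:prelims}

\begin{lemma}\label{L:cut}
Let $r>0$, and let $k\geq2$ be an integer. A Jordan arc of diameter at least $kr$ has a division into $k$ pieces, each of diameter at least $r$.
\end{lemma}

\begin{proof}
By compactness, the arc contains points $p,q$ with $d(p,q)\geq kr$. Travel along the arc from $p$ to $q$ and, for $0\leq j\leq k$, let $y_j$ be the first point at distance $jr$ from $p$. By the intermediate value theorem, these points exist and occur in the order $y_0,\dots,y_k$. Cut at $y_1,\dots,y_{k-1}$. The $j$th piece contains $y_{j-1}$ and $y_j$, and $d(y_{j-1},y_j)\geq r$ by the triangle inequality.
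\end{proof}

\begin{lemma}\label{L:even}
Let $r>0$. A Jordan arc $A$ of diameter at least $2r$ has a division into an even number of pieces, each with diameter in $[r,3r)$.
\end{lemma}

\begin{proof}
Consider the divisions of $A$ into an even number of pieces of diameter at least $r$. One exists, by Lemma~\ref{L:cut} with $k=2$. A homeomorphism $[0,1]\to A$ is uniformly continuous, so the parameter intervals of such pieces have lengths bounded away from zero. Hence we may choose such a division with the largest number of pieces. If a piece had diameter at least $3r$, then Lemma~\ref{L:cut} with $k=3$ would increase that number by two, which is impossible.
\end{proof}

\begin{lemma}\label{L:two}
Fix a division of a Jordan circle or arc $\Gamma$. If a connected set $K\subset\Gamma$ contains no piece, then $K\subset A\cup B$ for two intersecting (possibly equal) pieces $A,B$.
\end{lemma}

\begin{proof}
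Choose in each piece a point outside $K$, and delete these points from $\Gamma$. Each component of the remainder lies in one piece or in two consecutive pieces, and $K$ lies in one component.
\end{proof}

\section{Constructing the map $F:\Gamma\to\mathsf{R}$}\label{S:map}

\begin{lemma}\label{L:map}
Let $\Gamma$ be a Jordan circle or arc of diameter $1$. There exist a continuous map $F:\Gamma\to[0,1]$ and divisions $\mathcal{P}_0,\mathcal{P}_1,\dots$ of $\Gamma$ such that, for all $n\in\mathsf{N}$ and $A\in\mathcal{P}_n$,
\begin{equation}\label{E:key}
\diam(F(A))=2^{-n}\leq\diam(A)<3\cdot2^{-n}.
\end{equation}
\end{lemma}

\begin{proof}
We inductively construct divisions $\mathcal{P}_n$ and continuous maps $F_n:\Gamma\to[0,1]$ such that, for each $A\in\mathcal{P}_n$,
\begin{enumerate}
\item $2^{-n}\leq\diam(A)<3\cdot2^{-n}$, and
\item $F_n$ maps $A$ homeomorphically onto an interval of length $2^{-n}$.
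\end{enumerate}

If $\Gamma$ is an arc, let $p,q$ be its endpoints and let $\mathcal{P}_0:=\{\Gamma\}$. If $\Gamma$ is a circle, obtain $\mathcal{P}_0$ by cutting at two points $p,q$ with $d(p,q)=1$. In both cases, each piece has diameter $1$, and we let $F_0$ map it homeomorphically onto $[0,1]$ with $F_0(p)=0$ and $F_0(q)=1$.

Given $\mathcal{P}_n$ and $F_n$, form $\mathcal{P}_{n+1}$ by applying Lemma~\ref{L:even}, with $r=2^{-n-1}$, to each $A\in\mathcal{P}_n$. Then (1) holds for $n+1$. To define $F_{n+1}$ on $A$, list the endpoints of the new pieces of $A$ in order as $x_0,x_1,\dots,x_{2k}$. Put $u:=F_n(x_0)$, $v:=F_n(x_{2k})$, and $m:=(u+v)/2$. At $x_0,x_1,\dots,x_{2k}$, let $F_{n+1}$ take the values
\[u,\ m,\ v,\ m,\ v,\ \dots,\ m,\ v,\]
where the pair $m,v$ occurs $k\geq1$ times. Since $|u-v|=2^{-n}$, consecutive values differ by $2^{-n-1}$. Extend $F_{n+1}$ over each new piece as a homeomorphism onto the interval between the values at its endpoints. Then (2) holds for $n+1$, and, for each $A\in\mathcal{P}_n$,
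\begin{equation}\label{E:stable}
F_{n+1}(A)=F_n(A),\quad\text{and}\quad F_{n+1}=F_n\text{ at the endpoints of }A.
\end{equation}
In particular, the definitions on the various arcs $A$ fit together to give a continuous map $F_{n+1}:\Gamma\to[0,1]$. This completes the induction.

By \eqref{E:stable} and (2), we have $|F_{n+1}-F_n|\leq2^{-n}$ on $\Gamma$, so the maps $F_n$ converge uniformly to a continuous map $F:\Gamma\to[0,1]$. Let $A\in\mathcal{P}_n$. As the divisions are nested, \eqref{E:stable} shows that every $F_j$ with $j\geq n$ maps $A$ onto the closed interval $F_n(A)$ and agrees with $F_n$ at the endpoints of $A$. Thus $F(A)$ lies in this interval and contains both of its endpoints. Therefore $\diam(F(A))=2^{-n}$.
\end{proof}

\section{Proving that $F:\Gamma\to\mathsf{R}$ is Lipschitz light}\label{S:light}

\begin{proof}[Proof of Theorem~\ref{T:diam}]
The statement is unchanged when the metric and the map are scaled by the same factor, so assume that $\diam(\Gamma)=1$ and take $F$ from Lemma~\ref{L:map}. Given a non-empty connected set $K\subset\Gamma$, put
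\[t:=\min\{\diam(K),\diam(F(K))\}\in[0,1].\]
It suffices to show that
\begin{equation}\label{E:goal}
\diam(F(K))\leq4t\quad\text{and}\quad\diam(K)\leq12t.
\end{equation}
This is clear if $t=1$, so suppose that $t<1$. Let $n\in\mathsf{N}$ satisfy $t<2^{-n}$. By \eqref{E:key}, the set $K$ contains no piece of $\mathcal{P}_n$. By Lemma~\ref{L:two}, it lies in the union of two intersecting pieces, and so \eqref{E:key} gives
\[\diam(F(K))\leq2\cdot2^{-n}\quad\text{and}\quad\diam(K)\leq6\cdot2^{-n}.\]
If $t>0$, choose $n$ with $t<2^{-n}\leq2t$. If $t=0$, let $n\to\infty$. Either way, \eqref{E:goal} follows.
\end{proof}

Bounded turning enters only in the last step.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $\Gamma$ be $C$-bounded turning, and take $F$ from Theorem~\ref{T:diam}. For all $x,y\in\Gamma$,
\begin{equation}\label{E:lip}
|F(x)-F(y)|\leq\diam(F(\Gamma[x,y]))\leq4\diam(\Gamma[x,y])\leq4C\,d(x,y).
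\end{equation}
Next, let $r>0$, let $E\subset\mathsf{R}$ have diameter at most $r$, and let $x_0,\dots,x_N$ be an $r$-sequence in $F^{-1}(E)$ with $N\geq1$. The set $K:=\bigcup_{i=1}^N\Gamma[x_{i-1},x_i]$ is connected. By \eqref{E:lip}, each point of $F(K)$ is within $4Cr$ of some $F(x_i)\in E$. Hence
\[d(x_0,x_N)\leq\diam(K)\leq12\diam(F(K))\leq12(1+8C)r\leq108Cr.\]
Thus $F$ is Lipschitz light with constant $108C$, and the Lipschitz dimension of $\Gamma$ is at most $1$.

Finally, $\Gamma$ is connected, so it is a single $r$-component for every $r>0$. Since $\diam(\Gamma)>0$, the constant map $\Gamma\to\mathsf{R}^0$ is not Lipschitz light. The Lipschitz dimension of $\Gamma$ is therefore exactly $1$.
\end{proof}

\end{document}
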